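\documentclass[final]{IEEEtran}

\usepackage{amssymb,amsmath}
\usepackage{cite}

\newtheorem{example}{Example}
\newcommand{\bs}[1]{\ensuremath{\boldsymbol{#1}}}
\newcommand{\eR}{\bs{e}_{\text{R}}}
\newcommand{\Pb}{P_{\text{b}}}

\begin{document}

\title{A Short Derivation of the\\Exact Bit Error Probability for Viterbi Decoding\\of Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2011, Bocharova, Hug, Johannesson, and Kudryashov expressed the exact bit error probability for Viterbi decoding of a minimal convolutional encoder through a right eigenvector of a matrix read off the trellis. They obtained it by solving a recurrent matrix equation with the help of Perron--Frobenius theory.

In this paper, their expression is obtained by conditioning on a single trellis section. The entries of the eigenvector are identified as the probabilities that the decoded path passes through an encoder state, given the metric state of the decoder. No recurrent equation is solved and no spectral theory is used. The argument rests on one elementary fact: a long error-free run forces all survivors through the zero state. This fact also shows that the limit defining the bit error probability exists and that the eigenvector is unique.

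The derivation covers the binary symmetric channel and the quantized additive white Gaussian noise channel.
\end{abstract}

\section{Introduction}
In 1971, Viterbi \cite{Viterbi1971} bounded the bit error probability $\Pb$ of his decoder by means of path enumerators. Exact values have been harder to obtain. Morrissey \cite{Morrissey1970} found one for a feedback decoder, and Burnashev and Cohn \cite{Burnashev1990} introduced the Markov chain of metric states of the Viterbi decoder. Using this chain and a backward recursion, Best et al.\ \cite{Best1995} determined $\Pb$ for a $2$-state encoder on the binary symmetric channel (BSC), and Lentmaier et al.\ \cite{Lentmaier2004} did so for $4$-state encoders.

In 2011, Bocharova et al.\ \cite{Bocharova2011} gave one formula, $\Pb=\bs{b}_\infty B\eR/b$, for all minimal encoders of rate $R=b/c$. They set up a recurrent equation for the average information weights, replace its driving term by its limit, iterate it, and take a Ces\`aro mean of powers of a matrix $A$. The limit of these powers is then evaluated by three results on nonnegative matrices. This last step relies on an irreducibility property of $A$ that is stated without proof, and it also requires aperiodicity.

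Here we prove the same formula without these steps. We write down $\eR$ directly, as the conditional distribution of the state of the decoded path. The equation $A\eR=\eR$ and the formula for $\Pb$ are then two instances of the law of total probability. No property of $A$ has to be assumed.

The ingredients have a history. Following the decoded path backward through the metric states is the viewpoint of \cite{Best1995} and \cite{Lentmaier2004}. Observations that force all survivors through one state were used to construct infinite Viterbi paths for hidden Markov models by Caliebe and R\"osler \cite{Caliebe2002} and by Lember and Koloydenko \cite{Lember2010}, who call such blocks of observations barriers. Running two copies of a chain until they meet is Doeblin's coupling \cite{Doeblin1938}. Our contribution is to combine these ideas into a short, complete proof of the general formula; no theorem from these papers is used.

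Section~\ref{sec:problem} fixes the notation and states the result. The survivors are shown to merge in Section~\ref{sec:merging}, and the formula is derived in Section~\ref{sec:computing}. The $2$-state encoder of \cite{Best1995} serves as an illustration. Section~\ref{sec:examples} contains an example concerning irreducibility and the extension to the quantized additive white Gaussian noise (AWGN) channel.

\section{Problem Formulation via the Selected Branches}\label{sec:problem}
Consider a minimal encoder of rate $R=b/c$, with or without feedback, whose state set $\Sigma$ has $2^\nu$ elements. The \textit{weight} of a path is the Hamming weight of its code symbols, and $\beta(g)\le b$ is the number of information $1$s on the branch $g$. Besides the loop of weight zero at the zero state, we use two properties of the state diagram:
\begin{itemize}
\item[(E1)] Any two states are joined by a path of $\nu$ branches.
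\item[(E2)] A closed path of weight zero visits only the zero state.
\end{itemize}
Both are standard. A minimal encoder is reachable, observable, and noncatastrophic \cite{Forney1970,Johannesson1999}, and (E1) is reachability for a linear system of dimension $\nu$. A closed path of weight zero carries zero input, since the encoder is noncatastrophic. Its states therefore give zero output forever under zero input, and by observability they are zero.

\textit{Remark.} Minimality is not used again. Properties (E1) and (E2) also hold for every noncatastrophic polynomial generator matrix realized in controller canonical form.

The all-zero sequence is sent over a BSC with crossover probability $p<1$, and $q=1-p$. The metric of a path is minus its Hamming distance from the received sequence. In \textit{step} $t$, leading from time $t$ to time $t+1$, the decoder receives the $c$-tuple $\bs{r}_t$ and selects for each state $j$ an entering branch $g_t(j)$ that maximizes the cumulative metric $\mu_{t+1}(j)$. Ties are resolved by independent fair coins. Tracing the selected branches back from a state to time $0$ gives its \textit{survivor}. If $W_t(\sigma)$ is the information weight of the survivor of $\sigma$ at time $t$, then, as in \cite{Bocharova2011},
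\begin{equation}\label{eq:def}
\Pb=\lim_{t\to\infty}\frac{E[W_t(0)]}{tb}.
\end{equation}

The \textit{metric state} is $\phi_t=(\mu_t(\sigma)-\mu_t(0))_{\sigma\in\Sigma}$. We allow $\phi_0$ to have any distribution with finite support; a decoder started in the zero state is covered by moving the time origin $\nu$ steps ahead. By (E1), the entries of $\phi_t$ are integers of magnitude at most $\nu c$ for $t\ge\nu$, so only finitely many metric states occur. The pair $(\phi_t,\bs{r}_t)$ determines $\phi_{t+1}$ and, together with the coins, the branches $g_t(j)$. Thus $\phi_t$ is a finite Markov chain. We denote its transition matrix by $\Phi$, its distribution at time $t$ by $\bs{p}_t$, and a stationary distribution by $\bs{p}_\infty$.

Let $S$ be the event that $g_t(j)$ leaves the state $i$ and that $\phi_{t+1}=\psi$. The matrices $A$ and $B$ of \cite{Bocharova2011} have, in row $(i,\phi)$ and column $(j,\psi)$, the entries
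\begin{align}
A_{ij}(\phi,\psi)&=\Pr(S\mid\phi_t=\phi),\label{eq:A}\\
B_{ij}(\phi,\psi)&=E[\beta(g_t(j))\,1_S\mid\phi_t=\phi].\label{eq:B}
\end{align}
Since $g_t(j)$ leaves exactly one state,
\begin{equation}\label{eq:sum}
\textstyle\sum_i A_{ij}=\Phi\quad\text{for every }j.
\end{equation}
Finally, let $\bs{b}_t=(\bs{p}_t\;\ldots\;\bs{p}_t)$ and $\bs{b}_\infty=(\bs{p}_\infty\;\ldots\;\bs{p}_\infty)$, with one block for each encoder state. We shall prove the following.

\smallskip
\textit{The distribution $\bs{p}_\infty$ is unique, there is exactly one vector $\eR$ with $A\eR=\eR$ and $\bs{b}_\infty\eR=1$, the limit \eqref{eq:def} exists, and}
\begin{equation}\label{eq:main}
\Pb=\bs{b}_\infty B\eR/b.
\end{equation}

As an illustration, take $G(D)=(1\quad 1+D)$ and write $\phi_t=\mu_t(1)-\mu_t(0)$. With the metric states in the order $-2,-1,0,1,2$, we have
\begin{equation}\label{eq:exPhi}
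\Phi=\begin{pmatrix}
q^2&0&2pq&0&p^2\\
q^2&0&2pq&0&p^2\\
0&q&0&p&0\\
pq&0&p^2+q^2&0&pq\\
pq&0&p^2+q^2&0&pq
\end{pmatrix}.
\end{equation}

\section{Merging the Survivors}\label{sec:merging}
Let $K=2\nu c$ and $L=(K+1)|\Sigma|$. A run of $2L$ consecutive steps with $\bs{r}_t=\bs{0}$ is called a \textit{reset}. We claim:

\smallskip
\textit{Every survivor that extends over a reset is in the zero state at the midpoint of that reset.}
\smallskip

A survivor is a best path between any two of its nodes, and inside a reset the best paths are those of least weight. By (E1), the reset can be crossed between any two given states by going to the zero state, waiting there, and leaving it $\nu$ steps before the end. Hence the survivor has weight at most $K$ inside the reset. A path that avoids the zero state repeats a state within every $|\Sigma|$ branches, so by (E2) any $L$ consecutive branches of it have weight at least $K+1$. The survivor therefore visits the zero state in both halves of the reset. Between these visits it competes with the all-zero path, so it has weight zero there, and by (E2) it stays in the zero state. This proves the claim.

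Thus a reset has two effects:
\begin{itemize}
\item[(R1)] From its end on, all survivors coincide up to its midpoint.
\item[(R2)] At its end, the metric state is a fixed vector $\phi^*$, whatever happened before. Indeed, $-\phi^*(\sigma)$ is the least weight of a path of $L$ branches from $0$ to $\sigma$.
\end{itemize}
The probability that $n$ consecutive steps contain no reset is at most
\begin{equation*}
\delta_n=(1-q^{2Lc})^{\lfloor n/(2L)\rfloor},\quad\text{and}\quad\textstyle\sum_n\delta_n<\infty.
\end{equation*}
Feed the same received sequence to two decoders with initial distributions $\bs{p}_0$ and $\bs{p}_\infty$. By (R2) their metric states agree after the first reset, so
\begin{equation}\label{eq:mix}
|p_t(\phi)-p_\infty(\phi)|\le\delta_t .
\end{equation}
Since $\bs{p}_0$ is arbitrary, $\bs{p}_\infty$ is unique and every row of $\Phi^t$ tends to it.

\section{Computing the Bit Error Probability along the Decoded Path}\label{sec:computing}
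With probability $1$ there are infinitely many resets, so by (R1) the survivors converge to a single infinite path, the \textit{decoded path}. Let $\hat\sigma_t$ be its state at time $t$. Its branch in step $t$ is $\hat g_t=g_t(\hat\sigma_{t+1})$. Define the column vector $\bs{e}$ by
\begin{equation}\label{eq:e}
e(i,\phi)=\Pr(\hat\sigma_0=i\mid\phi_0=\phi).
\end{equation}
Clearly $\sum_i e(i,\phi)=1$ for every $\phi$, so $\bs{b}_\infty\bs{e}=1$.

We find $\hat\sigma_t$ by waiting for the first reset that begins at time $t$ or later and tracing back from its midpoint. This rule is the same for all $t$, and it uses only $\phi_t$ and the noise and coins of steps $t,t+1,\ldots$. Hence, given everything that happened before time $t$, the state $\hat\sigma_t$ has the distribution $e(\cdot,\phi_t)$.

Now condition on everything up to and including step $t$. This fixes $\phi_{t+1}$ and the branches $g_t(j)$, and $\hat g_t$ is the branch $g_t(j)$ with probability $e(j,\phi_{t+1})$. Taking $t=0$ and asking whether $\hat g_0$ leaves $i$, we get from \eqref{eq:A}
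\begin{equation}\label{eq:eig}
e(i,\phi)=\sum_{j,\psi}A_{ij}(\phi,\psi)\,e(j,\psi),
\end{equation}
that is, $A\bs{e}=\bs{e}$. Asking instead for the information weight of $\hat g_t$, we get from \eqref{eq:B}
\begin{equation}\label{eq:bit}
E[\beta(\hat g_t)]=\sum_{i,\phi}p_t(\phi)\sum_{j,\psi}B_{ij}(\phi,\psi)\,e(j,\psi)=\bs{b}_tB\bs{e}.
\end{equation}
By (R1), a survivor at time $t$ contains $\hat g_\tau$ whenever steps $\tau,\ldots,t-1$ contain a reset. Thus $E[W_t(\sigma)]$ differs from $\sum_{\tau<t}E[\beta(\hat g_\tau)]$ by at most $b\sum_n\delta_n$, and \eqref{eq:bit} and \eqref{eq:mix} give
\begin{equation}\label{eq:growth}
E[W_t(\sigma)]=t\,\bs{b}_\infty B\bs{e}+O(1)\quad\text{for every }\sigma.
\end{equation}
So the limit \eqref{eq:def} exists, and \eqref{eq:main} holds with $\eR=\bs{e}$.

It remains to see that there is no other choice of $\eR$. Let $A\bs{x}=\bs{x}$ and put $s(\phi)=\sum_i x(i,\phi)$. By \eqref{eq:sum} we have $\bs{s}=\Phi\bs{s}=\Phi^n\bs{s}$, and letting $n\to\infty$ shows that every $s(\phi)$ equals $\bs{p}_\infty\bs{s}=\bs{b}_\infty\bs{x}$. Start the decoder in $\phi$, and let $J_n$ be the set of states whose survivors at time $n$ begin in $i$. Chaining \eqref{eq:A} over $n$ steps shows that $A^n$ has the entry $\Pr(j\in J_n,\,\phi_n=\psi)$ in row $(i,\phi)$ and column $(j,\psi)$. Hence $\bs{x}=A^n\bs{x}$ reads
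\begin{equation*}
x(i,\phi)=E\Big[\sum_{j\in J_n}x(j,\phi_n)\Big].
\end{equation*}
The sum is bounded. After the first reset, $J_n$ is all of $\Sigma$ if $\hat\sigma_0=i$ and is empty otherwise, so the sum equals $\bs{b}_\infty\bs{x}$ or $0$, respectively. Letting $n\to\infty$ yields $\bs{x}=(\bs{b}_\infty\bs{x})\,\bs{e}$. This completes the proof.

In summary, the factors in \eqref{eq:main} describe the past, the present, and the future of one trellis section:
\begin{itemize}
\item $\bs{b}_\infty$ gives the probability of the metric state before the section.
\item $B$ counts the information $1$s on the branches selected in it.
\item $\eR$ gives the probability that a selected branch ends up on the decoded path.
\end{itemize}

For the encoder $G(D)=(1\quad 1+D)$, write $y_\phi=e(1,\phi)$, so that $e(0,\phi)=1-y_\phi$. Then \eqref{eq:eig} becomes
\begin{gather*}
y_{-2}=0,\qquad y_{-1}=pq/2,\qquad y_2=1,\\
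y_0=p+(q-p)(qy_{-1}+py_1),\\
y_1=1-q^2/2+(q-p)y_0/2,
\end{gather*}
whence $y_0=4pq/(2-p+4p^2-4p^3)$. The information bit on $\hat g_t$ is $\hat\sigma_{t+1}$, so $\Pb=\sum_\phi p_\infty(\phi)y_\phi$. The stationary distribution of \eqref{eq:exPhi} then gives
\begin{equation*}
\Pb=\frac{14p^2-23p^3+16p^4+2p^5-16p^6+8p^7}{(1+3p^2-2p^3)(2-p+4p^2-4p^3)},
\end{equation*}
the formula of \cite{Best1995}. (The eigenvector printed in \cite[Example~1]{Bocharova2011} has zeros in place of $1-y_\phi$. These entries meet only zero columns of $B$ and do not affect $\Pb$.)

\section{Some Examples}\label{sec:examples}
In \cite{Bocharova2011}, the matrix left after deleting the all-zero rows of $A$ and the corresponding columns is said to be irreducible. Our first example shows that this step needs repair, even for one of the encoders evaluated there.

\begin{example}
Let $G(D)=(1+D^2+D^3\quad 1+D+D^2+D^3)$ be realized in controller canonical form, with the newest bit of the state written first, and let $0<p<1$. The lightest paths from $000$ to $010$ and to $011$ have weights $3$ and $4$, so $\phi^*(010)=-3$ and $\phi^*(011)=-4$. If $00$ is received in the metric state $\phi^*$, the branch $011\to001$, labeled $00$, beats the branch $010\to001$, labeled $11$. Hence row $(011,\phi^*)$ of $A$ is not deleted.

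However, every path of two branches from $011$ has a rival from $000$ with the same information bits and the same final state. The two differ in only two code symbols, and the rival starts with a lead of $4$, so it always wins. Thus row $(011,\phi^*)$ of $A^2$ is zero. This index lies on no cycle of the graph of $A$, and the reduced matrix is reducible. The derivation above is unaffected; it simply gives $e(011,\phi^*)=0$.
\end{example}

\begin{example}
Replace the BSC by a quantized AWGN channel, or by any binary-input memoryless channel with finitely many outputs and an additive metric. As in \cite{Bocharova2011}, the number of metric states must be finite for $A$ and $B$ to be finite matrices. For integer metrics this follows from (E1) as before.

Let $z$ be an output symbol that has positive probability when $0$ is sent and whose metric for the code symbol $0$ exceeds that for $1$ by some $\gamma>0$. For the quantized AWGN channel, the outermost interval on the side of the symbol $0$ will do. Define a reset to be $2L$ consecutive steps in which only $z$ is received. Inside a reset, the metric of a path is a constant minus $\gamma$ times its weight, so the best paths are again those of least weight. Sections~\ref{sec:merging} and~\ref{sec:computing} now apply with $\Pr(z\mid0)$ in place of $q$ in $\delta_n$ and with $\phi^*$ multiplied by $\gamma$. Hence \eqref{eq:main} and the accompanying existence and uniqueness statements hold for these channels too.
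\end{example}

\section{Conclusion}
The right eigenvector in the formula of Bocharova et al.\ is the conditional distribution of the decoded state given the metric state. With this identification, the formula follows from conditioning on one trellis section. The merging of the survivors in an error-free run supplies the remaining facts: the existence of the limit and the uniqueness of the stationary distribution and of the eigenvector.

\end{document}
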